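# The Price of Dimension in Constant-Regret Online Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vera and Banerjee proved that Online Packing with $n$ types and $d$ resources admits regret independent of the horizon and the budgets. For multinomial arrivals their constant is $O(d\kappa^2\sum_j 1/p_j)$, where $\kappa$ is the Lipschitz constant of the offline LP. We reduce it to $O(\kappa\log(1+d)/p_{\min})$, with an absolute implied constant, and prove analogous bounds for Online Matching and general Online Allocation. We also show that some dependence on $d$ is unavoidable: on a line network, every policy has regret $\Omega(\kappa\sqrt{\log d}/p_{\min})$. Our policy attains this lower bound on all networks of bounded width. For arbitrary networks the two bounds differ by a factor $\sqrt{\log d}$.

> *"Plans are worthless, but planning is everything."* — Dwight D. Eisenhower

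## 1 Introduction

An airline selling itineraries, or a retailer assigning orders to warehouses, must commit resources before it has seen all of its demand. Vera and Banerjee [18] showed that, with finitely many request types, the cost of not knowing the future stays bounded as the horizon and the budgets grow. For Online Packing with multinomial arrivals, their Bayes Selector satisfies

$$\mathbb E[\mathrm{Reg}]\le 103\,d\,r_{\max}\,\kappa(A)^2\sum_{j\in[n]}\frac1{p_j}.\tag{1}$$

Here $\kappa(A)$ measures the sensitivity of the offline LP solution to demand.

On a large network this constant is large. With $\kappa(A)=1$, $n$ equally likely types and $d=n$, it is of order $n^3$. We therefore ask: *how much of this constant must an online policy pay?*

### 1.1 Our Contributions

1. *Technical:* We bound the cost of confining the offline solution to a small box chosen before demand is known. The main tool is a determinant inequality that controls all options at once.
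2. *Methodological:* We introduce the *Box Selector*, which commits to nested boxes and pays compensations against a smoothed benchmark. Smoothing makes the total cost grow as the square root of the number of time scales.
3. *Algorithmic:* We determine the worst-case regret of Online Packing up to a constant factor on networks of bounded width, and up to a factor $\sqrt{\log d}$ in general.

**Theorem 1 (Informal).** *Online Packing with multinomial arrivals admits expected regret $O(r_{\max}\kappa\log(1+d)/p_{\min})$ for all horizons and budgets. On networks of bounded width, the optimal worst-case regret is $\Theta(r_{\max}\kappa\sqrt{\log(1+d)}/p_{\min})$.*

In the example above, $n^3$ becomes $n\log n$, and $n\sqrt{\log n}$ is necessary in the worst case.

**Organization of the paper:** Section 2 defines the problem and Section 3 presents the policy. Section 4 proves the upper bound for Online Allocation. Sections 5 and 6 specialize it to packing and matching and prove the lower bounds. Auxiliary lemmas are proved in the Appendix.

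### 1.2 Related Work

**Constant regret:** Jasin and Kumar [12] obtained bounded regret under non-degeneracy. That assumption was removed by Arlotto and Gurvich [1] for one resource, and in [7, 18] for networks. Later work allows unknown distributions with few LP solves [13] or none [14]. The emphasis in these papers is independence of the horizon. We are not aware of an earlier general bound that is within logarithmic factors of optimal in the parameters of (1).

**Lower bounds:** A factor $1/p_{\min}$ is necessary already for one resource [1, Lemma 1]. A construction of Zhang, reported in [14, Section 3.2], has regret exponential in $d$. Our upper bound shows that such growth must come from $\kappa/p_{\min}$. Bounded loss on chains and other sparse matching networks is studied in [2, 19].

**Policies based on hindsight values:** Maximizing the expected offline value that remains after a decision is the principle behind the marginal-compensation selector of [18] and the RAMS policy of [4]. We apply it to boxes instead of single actions. Our telescoping argument is a variant of the compensated coupling of [18].

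**Techniques:** Bounding minors through pivots is familiar from the theory of circuit imbalances [9]. The test function in our lower bound adapts Halász's method for $L^1$ discrepancy [11].

## 2 Problem Setting and Overview of Results

Throughout, $C$ and $c$ denote positive absolute constants whose values may change. Time $t=T,\dots,1$ counts the periods to go.

### 2.1 The Online Allocation Problem

There are $d$ resources with budgets $B\in\mathbb R^d_{\ge0}$, and $n$ types. Arrivals are independent, and each has type $j$ with known probability $p_j>0$. The vector $Z(t)$ counts the arrivals of each type in the last $t$ periods.

Type $j$ has a finite set $S_j$ of *options*, one of which is rejection. The sets $S_j$ are disjoint and contain $N$ options in total. Option $e$ earns $r_e\in[0,r_{\max}]$ and consumes the column $A_e$ of a matrix $A\in\mathbb R_{\ge0}^{d\times N}$. Rejection earns and consumes nothing. Each arrival must immediately receive an option that fits in the remaining budget. In the proofs we take $r_{\max}=1$.

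**Online Packing.** Each type has two options, acceptance and rejection.

**Online Matching.** Each option other than rejection consumes one unit of one resource.

### 2.2 The Offline Benchmark

Let $(Hx)_j=\sum_{e\in S_j}x_e$ and

$$V(z,b)=\max\{r'x:\ Ax\le b,\ Hx=z,\ x\ge0\}.\tag{2}$$

The regret $\mathrm{Reg}$ is $V(Z(T),B)$ minus the reward of the policy.

**Definition 1 (Lipschitz Constant).** Let $\kappa$ be the least number with the following property. For every objective in $\mathbb R^N$, all $b,z,\hat z\ge0$, and every optimum $x$ of (2) at $(z,b)$, there is an optimum $\hat x$ at $(\hat z,b)$ with $\|x-\hat x\|_\infty\le\kappa\|z-\hat z\|_1$.

We have $\kappa\ge1$, and $\kappa$ is finite by [15]. For packing, the constant $\kappa(A)$ in (1) has the same property with the rejection coordinates omitted. Hence $\kappa\le\kappa(A)+1\le2\kappa(A)$.

**Definition 2 (Width).** A set $G$ of types *shares* a resource if that resource is consumed both by an option of a type in $G$ and by an option of a type outside $G$. The *width* is the least $w\ge1$ for which the types can be placed at the leaves of a rooted binary tree so that the types below each node share at most $w$ resources.

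This is a form of branch-width. It is bounded, for example, when the resources lie on a line or a cycle and each type involves a bounded number of consecutive resources.

### 2.3 Overview of our Approach and Results

We use the parameters

$$\Gamma=\max_j\frac{|S_j|}{p_j},\qquad \nu=\min\{d,N\},\qquad s=2\nu+1,\qquad \ell=1+\log s.$$

Note that $N\le\Gamma$ and $\sum_j1/p_j\le\Gamma^2$. Our main result, Theorem 2, bounds the expected regret by $Cr_{\max}\kappa\Gamma\min\{\ell,w\sqrt\ell\}$.

Suppose that, with $t$ periods to go, we knew each coordinate of the final offline solution to within $t/(16\Gamma)$. This would suffice to serve the next $t/2$ arrivals. We cannot know it, so we force the offline solution into a box of that radius and pay for the restriction. Only $O(\ell)$ of the successive halvings of $t$ turn out to be costly.

## 3 Smoothed Coupling and the Box Selector

### 3.1 The Smoothed Benchmark

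Let $\|v\|_*^2=\sum_jv_j^2/p_j$, so that $\|v\|_1\le\|v\|_*$. A *region* is a nonempty polytope in $[0,T]^N$ described by upper and lower bounds on the quantities $x_e$ and $(Ax)_i$. Fix $\alpha\in(0,1]$, put $\varepsilon=\alpha/(4sNT^2)$, and define

$$F(x,z)=r'x-\frac\alpha2\|Hx-z\|_*^2-\frac\varepsilon2\|x\|_2^2,\qquad U(P,z)=\max_{x\in P}F(x,z),\qquad z\in\mathbb R^n.$$

The last term of $F$ serves only to make the maximizer unique. For nonempty compact convex sets $P'\subseteq P$, we call $\Delta(z)=U(P,z)-U(P',z)$ a *compensation*.

**Lemma 1.** *For every compensation, $\sqrt\Delta$ is $\sqrt{\alpha/2}$-Lipschitz with respect to $\|\cdot\|_*$.*

*Proof.* The function $U(P,\cdot)$ is concave, and $U(P',\cdot)+\frac\alpha2\|\cdot\|_*^2$ is a maximum of affine functions. Thus $\Delta-\frac\alpha2\|\cdot\|_*^2$ is concave. For each $z$ there is therefore a vector $a$ with

$$0\le\Delta(z+v)\le\Delta(z)+\langle a,v\rangle_*+\tfrac\alpha2\|v\|_*^2\qquad\text{for all }v.$$

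Taking $v=-a/\alpha$ gives $\|a\|_*^2\le2\alpha\Delta(z)$. So the right side is at most $(\sqrt{\Delta(z)}+\sqrt{\alpha/2}\,\|v\|_*)^2$. ∎

Write $\mathrm{Box}(\xi,m)=\{x:\|x-\xi\|_\infty\le m\}$. The price of the best box is

$$\mathcal C(t,m)=\sup_{P,z}\ \min_{\xi\in P}\ \mathbb E\big[U(P,z+Z(t))-U(P\cap\mathrm{Box}(\xi,m),z+Z(t))\big],$$

where $P$ ranges over regions and $z$ over $\mathbb R^n$. The minimum is attained, by compactness and semicontinuity.

### 3.2 The Box Selector Policy

The last periods are handled by a simple rule.

**Lemma 2 (Closing Rule).** *For every $t\ge1$ and $b\ge0$, some policy with horizon $t$ and budget $b$ earns at least $\mathbb E V(Z(t),b)-3\nu\sqrt t$ in expectation.*

Let $t_*=(\kappa\Gamma/\nu)^2$, which is at least $1$.

**Algorithm 1 (Box Selector).**

1. Set $P\leftarrow\{x\in[0,T]^N:Ax\le B\}$, $y\leftarrow0$ and $t\leftarrow T$.
2. While $t>t_*$, run the following epoch.
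   - Let $z$ count the arrivals seen so far, and let $m=t/(16\Gamma)$. Choose $\xi\in P$ maximizing $\mathbb E\,U(P\cap\mathrm{Box}(\xi,m),z+Z(t))$.
   - Set $P\leftarrow P\cap\mathrm{Box}(\xi,m)$ and $h_e\leftarrow\lfloor\min_{x\in P}x_e\rfloor$ for every $e$.
   - In periods $t,\dots,\lfloor t/2\rfloor+1$, give an arrival of type $j$ any option $e\in S_j$ with $y_e<h_e$, and increase $y_e$ by one. If there is none, *drop* the arrival: reject it and leave $y$ unchanged.
   - Set $t\leftarrow\lfloor t/2\rfloor$.
3. Apply the closing rule with budget $B-Ay$.

The policy is feasible because $y\le h\le x$ for every $x\in P$, and $A\ge0$.

Let the epochs start at times $t_1>\dots>t_{\bar k}$, with radii $m_k=t_k/(16\Gamma)$. Let the closing rule start at time $t_{\bar k+1}$.

**Lemma 3 (Smoothed Coupling).** *Algorithm 1 satisfies*

$$\mathbb E[\mathrm{Reg}]\le\sum_{k\le\bar k}\mathcal C(t_k,m_k)+\frac1{2\alpha}+C\kappa\Gamma.$$

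*Proof.* If there are no epochs, Lemma 2 suffices. Otherwise let $P_0$ be the initial region, $P_k$ the region chosen in epoch $k$, and $Z=Z(T)$. Since $U(P_0,Z)\ge V(Z,B)-1$, telescoping gives

$$\mathbb E\,U(P_{\bar k},Z)\ge\mathbb E V(Z,B)-1-\sum_k\mathcal C(t_k,m_k).\tag{3}$$

Let $X$ attain $U(P_{\bar k},Z)$ and put $v=HX-Z$. Then

$$r'X-\|v\|_1\ge U(P_{\bar k},Z)+\tfrac\alpha2\|v\|_*^2-\|v\|_*\ge U(P_{\bar k},Z)-\tfrac1{2\alpha}.\tag{4}$$

Let $R_j=\max_k\big(|S_j|(2m_k+1)-Z_j(t_{k+1})\big)_+$. We claim that the final vector $y$ satisfies

$$(Hy)_j+Z_j(t_{\bar k+1})\ge(HX)_j-|v_j|-R_j.$$

If no arrival of type $j$ is dropped, the left side equals $Z_j$. Otherwise let $k$ be the last epoch in which one is dropped. At the end of that epoch, $y_e=h_e\ge X_e-2m_k-1$ for all $e\in S_j$, because $X\in P_k$. All $Z_j(t_{k+1})$ later arrivals of type $j$ are also counted on the left side. This proves the claim.

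The vector $X-y$ is nonnegative and fits in the budget $B-Ay$. Removing its excess over $Z(t_{\bar k+1})$ and padding with rejections gives

$$r'y+V(Z(t_{\bar k+1}),B-Ay)\ge r'X-\|v\|_1-\sum_jR_j.\tag{5}$$

Fix $j$ and put $\lambda_k=p_jt_{k+1}$. Since $t_{k+1}\ge t_k/4$, we have $2|S_j|m_k\le\lambda_k/2$. The $\lambda_k$ decrease geometrically, so the Chernoff bound gives

$$\mathbb ER_j\le|S_j|+\sum_k\lambda_ke^{-\lambda_k/8}\le|S_j|+C.$$

Thus $\sum_j\mathbb ER_j\le C\Gamma$. The closing rule loses at most $3\nu\sqrt{t_*}=3\kappa\Gamma$. Combining these bounds with (3)–(5) proves the lemma. ∎

## 4 Regret Guarantees for Online Allocation

**Theorem 2.** *Let $\Lambda=\min\{\ell,w\sqrt\ell\}$. For every Online Allocation instance and all $T$ and $B$, the Box Selector with $\alpha=1/(\kappa\Gamma\Lambda)$ satisfies*

$$\mathbb E[\mathrm{Reg}]\le C\,r_{\max}\,\kappa\,\Gamma\,\Lambda.$$

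The proof rests on three estimates for the price of a box.

**Proposition 1.** *For all integers $1\le t\le T$ and all $m>0$:*

1. $\displaystyle\mathcal C(t,m)\le C\alpha\Big[t+\Gamma^2+\frac{\kappa^2t^2}{m^2}\log\Big(2+\frac{s\kappa^2t}{m^2}\Big)\Big]$.
2. $\displaystyle\mathcal C(t,m)\le C\alpha\Big[wt+\Gamma^2+\frac{w^2\kappa^2t^2}{m^2}\Big]$.
3. *If $m^2\ge120\,\ell\kappa^2t$, then* $\displaystyle\mathcal C(t,m)\le C\alpha(t+\Gamma^2)\exp\Big(-\frac{m^2}{120\,\ell\kappa^2t}\Big)$.

*Proof of Theorem 2.* Let $t^*=120\cdot256\,\ell\kappa^2\Gamma^2$. By part 3, an epoch with $t_k\ge t^*$ costs at most $C\alpha t_ke^{-t_k/t^*}$. These costs sum to at most $C\alpha t^*$.

The other epochs have $t_*<t_k<t^*$. There are $O(\ell)$ of them, because $t^*/t_*=O(\nu^2\ell)$, and their starting times sum to at most $2t^*$. In each of them,

$$\kappa^2t_k^2/m_k^2=256\kappa^2\Gamma^2,\qquad s\kappa^2t_k/m_k^2\le256s\nu^2.$$

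Their total cost is thus at most $C\alpha\kappa^2\Gamma^2\ell^2$ by part 1, and at most $C\alpha\kappa^2\Gamma^2w^2\ell$ by part 2. Lemma 3 now gives

$$\mathbb E[\mathrm{Reg}]\le C\alpha\kappa^2\Gamma^2\Lambda^2+\frac1{2\alpha}+C\kappa\Gamma\le C\kappa\Gamma\Lambda.\qquad∎$$

The rest of this section proves Proposition 1.

### 4.1 Sensitivity of the Smoothed Benchmark

Consider three families of linear forms on $\mathbb R^N$: the *coordinate forms* $y_e$, the *resource forms* $(Ay)_i$, and the *load forms* $(Hy)_j$. A *basis* is a set of $N$ linearly independent forms from these families.

If a basis contains load form $j$, its *response to $j$* is the vector on which that form equals $1$ and the other forms of the basis vanish. The *response matrix* $M\in\mathbb R^{N\times n}$ has these vectors as columns, and has zero columns for the remaining types.

**Lemma 4.** *Every column of a response matrix has at most $s$ nonzero entries. Every $k\times k$ minor has absolute value at most $\kappa^k$.*

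**Lemma 5.** *Let $P$ be a region and let the $\phi_e$ be convex $C^2$ functions. Let $X(z)$ maximize $F(x,z)-\sum_e\phi_e(x_e)$ over $P$. Then $X$ is Lipschitz. For almost every $z$, its Jacobian $J$ and the numbers $D_e=\varepsilon+\phi_e''(X_e(z))$ satisfy the following.*

*(a) Each column of $J$ has $\ell_q$-norm at most $\kappa s^{1/q}$, for $1\le q\le\infty$.*

*(b) For $0\le\delta\le\min_eD_e$,*

$$\sum_{e,j}D_e\,p_j\,J_{ej}^2\le2\kappa\sqrt{\alpha\sum_e(D_e-\delta)}+\delta s\kappa^2.$$

*(c) If $G$ shares at most $w'$ resources, the submatrix of $J$ indexed by the options of $G$ and the types outside $G$ has rank at most $w'$.*

*Proof.* Strong concavity makes $X$ Lipschitz. Fix a face of $P$ and let $W$ be its direction space. It is the common kernel of some coordinate and resource forms.

Consider the set of $z$ for which $X(z)$ lies in the relative interior of this face. On this set, $X(z)$ stays in a translate of $W$, and the gradient of the objective is orthogonal to $W$. A Lipschitz map that is constant on a set has zero derivative almost everywhere on it. Differentiating these two conditions therefore shows that, almost everywhere,

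$$J\zeta=\arg\min_{y\in W}\ \big\{y'Dy+\alpha\|Hy-\zeta\|_*^2\big\},\qquad D=\mathrm{diag}(D_e).\tag{6}$$

(a) The solution of a weighted least-squares problem of full column rank is a convex combination of the solutions of its nonsingular square subsystems [3]. Apply this to (6) with $\zeta$ a standard unit vector. Each subsystem solution is a response or zero, so Lemma 4 gives the claim.

(b) On the Euclidean space $(HW,\|\cdot\|_*)$, consider the quadratic form

$$R(\zeta)=\min\{y'Dy:\ y\in W,\ Hy=\zeta\}.$$

Let $\lambda_i$ be its eigenvalues, with orthonormal eigenvectors $\zeta_i$. By (6), $J$ vanishes on the orthogonal complement of $HW$, and $HJ\zeta_i=\frac{\alpha}{\alpha+\lambda_i}\zeta_i$. The left side of (b) is the trace of the form $\zeta\mapsto(J\zeta)'D(J\zeta)$ with respect to $\|\cdot\|_*$. It therefore equals

$$\sum_i\frac{\alpha^2\lambda_i}{(\alpha+\lambda_i)^2}\le\alpha\sum_i\log(1+\lambda_i/\alpha).\tag{7}$$

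Build a basis by starting with independent forms that define $W$, adding as many load forms as possible, and completing with coordinate forms. Its response matrix satisfies $M\zeta\in W$ and $HM\zeta=\zeta$ for $\zeta\in HW$. Hence $R(\zeta)\le(M\zeta)'D(M\zeta)$ on $HW$.

Put $\tilde M=M\,\mathrm{diag}(\sqrt{p_j})$ and $D^0=D-\delta I$. By the min–max principle and the concavity of $\log\det$, the right side of (7) is at most

$$\alpha\log\det(I+\tilde M'D\tilde M/\alpha)\le\alpha\log\det(I+\tilde M'D^0\tilde M/\alpha)+\delta\,\mathrm{tr}(\tilde M'\tilde M).$$

By Lemma 4, the trace is at most $s\kappa^2$. For the determinant we use the Cauchy–Binet formula, Lemma 4 and $\sum_jp_j=1$:

$$\begin{aligned}\det(I+\tilde M'D^0\tilde M/\alpha)&=\sum_{k\ge0}\alpha^{-k}\sum_{|E|=|G|=k}\det(M_{E,G})^2\prod_{e\in E}D^0_e\prod_{j\in G}p_j\\&\le\sum_{k\ge0}\frac{(\kappa^2\,\mathrm{tr}D^0/\alpha)^k}{k!^2}\le\exp\Big(2\kappa\sqrt{\mathrm{tr}D^0/\alpha}\Big).\end{aligned}$$

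(c) Let $\zeta$ vanish on $G$, and let $y_G$ be the part of $y=J\zeta$ supported on the options of $G$. Suppose $(Ay_G)_i=0$ for each shared resource $i$. Then $y-y_G\in W$, and it has a smaller objective in (6) unless $y_G=0$. So the kernel of $\zeta\mapsto y_G$ has codimension at most $w'$. ∎

### 4.2 General Networks

Fix a region $P$ and a vector $z$. Let $g$ be a standard Gaussian vector in $\mathbb R^n$, and put

$$z(g)_j=z_j+tp_j+\sqrt{tp_j}\,g_j.$$

Then $\|z(g)-z(g')\|_*=\sqrt t\,\|g-g'\|_2$. The next lemma lets us work with Gaussian demand, and reduces our task to an event of probability one half.

**Lemma 6.** *Let $\Delta$ be a compensation and let $a\ge0$. Suppose that one of $\Delta(z(g))$ and $\Delta(z+Z(t))$ is at most $a$ with probability at least $1/2$. Then*

$$\big(\mathbb E\,\Delta(z+Z(t))^2\big)^{1/2}\le C\big(a+\alpha(t+\Gamma^2)\big).$$

Let $\psi(u)=e^{u^2}-1$. Direct calculation gives

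$$u\psi'(u)\ge2\psi(u),\qquad 2\le\psi''(u)\le2+3u\psi'(u).\tag{8}$$

**Lemma 7.** *If $Y$ is a bounded Lipschitz function of $g$ with $\mathbb EY=0$ and $\mathbb E\psi(Y)\le1$, then*

$$\mathbb E[Y\psi'(Y)]\le8\,\mathbb E\big[\psi''(Y)\|\nabla Y\|_2^2\big].$$

*Proof of Proposition 1, part 1.* Set

$$\rho=2+s\kappa^2t/m^2,\qquad K=(32\rho)^2,\qquad\mu_0=m/\sqrt{\log(1+4K)}.$$

Since $\log(1+4K)\le2\sqrt K$, we have $16s\kappa^2t/\mu^2\le K$ for all $\mu\ge\mu_0$.

*Step 1: an auxiliary program.* Let $\mu\ge\mu_0$. For a measurable map $X:\mathbb R^n\to P$, write $Y=(X(g)-\mathbb EX(g))/\mu$. Define $\mathcal L(\mu)$ as the minimum of

$$\mathbb E\big[U(P,z(g))-F(X(g),z(g))\big]$$

subject to

$$\mathbb E\psi(Y_e)\le1\ \text{ for all }e,\qquad\sum_e\mathbb E\psi(Y_e)\le K.\tag{9}$$

This is a convex program, and its minimum is attained by weak compactness in $L^2$. If $\mu\ge2\sqrt N\,T$, every map satisfies (9), so $\mathcal L(\mu)=0$. Assume from now on that $\mu<2\sqrt N\,T$, and let $X$ be optimal.

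Constant maps satisfy (9) strictly. Hence there are Lagrange multipliers $\beta_e\ge0$ for the individual constraints and $\beta_0\ge0$ for the last one. Put

$$\gamma_e=\beta_e+\beta_0,\qquad c_e=\frac{\gamma_e}\mu\big(\psi'(Y_e)-\mathbb E\psi'(Y_e)\big),\qquad\Theta=\sum_e\gamma_e\,\mathbb E[Y_e\psi'(Y_e)].$$

The first-order condition is

$$\mathbb E\big\langle c-\nabla_xF(X,z(g)),\ \hat X-X\big\rangle\ge0\qquad\text{for all measurable }\hat X:\mathbb R^n\to P.\tag{10}$$

Take $\hat X$ equal to a vertex of $P$ on an arbitrary measurable set, and to $X$ elsewhere. This shows that (10) holds pointwise for almost every $g$. Thus $X(g)$ is almost surely the maximizer of Lemma 5 at $z(g)$, for

$$\phi_e(x)=\gamma_e\Big[\psi\Big(\frac{x-\mathbb EX_e}\mu\Big)-\frac x\mu\,\mathbb E\psi'(Y_e)\Big].$$

*Step 2: bounding $\Theta$.* By (8) and complementary slackness,

$$\Theta\ge2\sum_e\beta_e+2\beta_0K.$$

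In Lemma 5 we have $D_e=\varepsilon+\gamma_e\psi''(Y_e)/\mu^2$. Choose $\delta=\varepsilon+2\beta_0/\mu^2$. Then (8) gives

$$\mu^2\,\mathbb E\sum_e(D_e-\delta)\le2\sum_e\beta_e+3\Theta\le4\Theta.$$

Write $a=\alpha\kappa^2t^2/\mu^2$, and note that $\|\nabla Y_e\|_2^2=(t/\mu^2)\sum_jp_jJ_{ej}^2$. Lemma 7, Lemma 5(b) and Jensen's inequality give

$$\Theta\le8t\,\mathbb E\sum_{e,j}D_ep_jJ_{ej}^2\le32\sqrt{a\Theta}+8\varepsilon s\kappa^2t+\frac{16\beta_0s\kappa^2t}{\mu^2}.$$

The middle term is at most $8a$, because $\varepsilon s\le\alpha/\mu^2$. The last term is at most $\beta_0K\le\Theta/2$. Hence $\Theta\le64\sqrt{a\Theta}+16a$, and so $\Theta\le65^2a$.

*Step 3: doubling $\mu$.* Let $\hat X$ be optimal for $2\mu$, and let $\hat Y=(\hat X-\mathbb E\hat X)/(2\mu)$. We use, in order, concavity of $F$ together with (10), convexity of $\psi$, and complementary slackness:

$$\begin{aligned}\mathcal L(\mu)-\mathcal L(2\mu)&\le\mathbb E\langle c,\hat X-X\rangle=\Theta+2\sum_e\gamma_e\,\mathbb E\big[\psi'(Y_e)(\hat Y_e-Y_e)\big]\\&\le\Theta+2\sum_e\gamma_e\big(\mathbb E\psi(\hat Y_e)-\mathbb E\psi(Y_e)\big)\le\Theta.\end{aligned}$$

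Summing over $\mu=\mu_0,2\mu_0,4\mu_0,\dots$ gives $\mathcal L(\mu_0)\le C\alpha\kappa^2t^2/\mu_0^2$.

*Step 4: choosing the box.* Let $X$ be optimal for $\mu_0$, and take $\xi=\mathbb EX\in P$. By (9),

$$\mathbb P\big(\|X-\xi\|_\infty>m\big)\le K/\psi(m/\mu_0)=1/4.$$

By Markov's inequality, $U(P,z(g))-F(X(g),z(g))$ exceeds $4\mathcal L(\mu_0)$ with probability at most $1/4$. So with probability at least $1/2$, the compensation for this box at $z(g)$ is at most $4\mathcal L(\mu_0)$. Lemma 6 completes the proof. ∎

*Proof of Proposition 1, part 3.* Let $X(\cdot)$ maximize $F$ over $P$. Take $\xi=\mathbb EX(z+Z(t))$ and $q=1+\ell$. By Lemma 5(a), changing one arrival moves $X$ by at most $2\kappa s^{1/q}\le2e\kappa$ in $\ell_q$.

Pinelis's inequality [16, Theorem 3.5] applies to martingales in $\ell_q$ with $q\ge2$. If there are $t$ increments, each of norm at most $b$, the total displacement exceeds $m$ with probability at most $2\exp(-m^2/(2(q-1)tb^2))$. For the Doob martingale of $X(z+Z(t))$, this gives

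$$\mathbb P\big(X(z+Z(t))\notin\mathrm{Box}(\xi,m)\big)\le2\exp\Big(-\frac{m^2}{60\,\ell\kappa^2t}\Big)\le\frac12.$$

The compensation vanishes outside this event. Apply Lemma 6 with $a=0$, and then the Cauchy–Schwarz inequality. ∎

### 4.3 Networks of Bounded Width

The logarithm in part 1 comes from the union bound in Step 4. When the width is small, we avoid it by cutting the network into independent pieces.

**Lemma 8.** *Give the types nonnegative weights with sum $\omega$, and let $\theta>0$. The types can be partitioned into $O(1+\omega/\theta)$ parts, each sharing at most $2w$ resources, so that each part is a single type or has weight at most $\theta$.*

We also use two known results.

- **Gromov's waist theorem** [10]. Every continuous $f:\mathbb R^n\to\mathbb R^k$ with $1\le k\le n$ has a fiber whose $u$-neighborhood, for every $u>0$, has Gaussian measure at least that of the centered ball of radius $u$ in $\mathbb R^k$. In particular, some fiber satisfies $\mathbb E\,\mathrm{dist}(g,\text{fiber})^2\le k$. This consequence is trivial for $k=0$, and for $k>n$ it holds for the fiber through $0$.
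- **The Maurey–Pisier inequality** [17, Theorem 2.2]. For a Lipschitz map $f$, any norm, and an independent copy $g'$ of $g$, we have $\mathbb E\|f(g)-\mathbb Ef(g)\|\le\frac\pi2\mathbb E\|\nabla f(g)\,g'\|$.

*Proof of Proposition 1, part 2.* Let $\theta=m^2/(C_1w\kappa^2t)$, where $C_1$ is a large absolute constant. Apply Lemma 8 with the weights $p_j$, obtaining $k=O(1+1/\theta)$ parts. By Lemma 1, a compensation that vanishes at $z(g)$ for all $g\in\Omega$ satisfies

$$\Delta(z(g))\le\tfrac{\alpha t}2\,\mathrm{dist}(g,\Omega)^2.\tag{11}$$

*Step 1: separating the parts.* For $x\in P$, record how much each part consumes of each resource it shares. This defines a linear map $\Pi$ with at most $2wk$ coordinates. Apply the waist theorem to $g\mapsto\Pi(\arg\max_PF(\cdot,z(g)))$. By (11), there is a value $v$ such that $Q=\{x\in P:\Pi x=v\}$ is nonempty and

$$\mathbb E[U(P,z(g))-U(Q,z(g))]\le\alpha twk.$$

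The set $Q$ is a product over the parts, and $F$ is a sum over the parts. The block $X_G$ of the maximizer over $Q$ therefore depends only on $(g_j)_{j\in G}$. Freezing the other blocks turns $Q$ into a region, so Lemma 5 applies to $X_G$.

*Step 2: fluctuations inside a part.* Let $G$ have weight at most $\theta$, and fix a Jacobian $J$ as in Lemma 5. For an option $e$ of $G$, let $v_e=(J_{ej}\sqrt{tp_j})_{j\in G}$. Recall that $|J_{ej}|\le\kappa$.

For $l\ge1$, apply Lemma 8 with weights $p_j\mathbf 1_{j\in G}$ and threshold $2^{-l}\theta$. For $l=0$, use the partition with one part. Obtain $v_e^l$ from $v_e$ by setting to zero the coordinates in the level-$l$ part that contains the type of $e$. Then $v_e^0=0$. For large $l$, the difference $v_e-v_e^l$ is supported on the type of $e$ alone.

By Lemma 5(c), the vectors $v_e^{l+1}-v_e^l$ lie in $O(4^l)$ subspaces of dimension at most $4w$. Each is supported on the symmetric difference of two parts containing the type of $e$, so its squared norm is at most $2^{1-l}\kappa^2t\theta$. By Gaussian concentration, the longest projection of $g'$ onto these subspaces has expected length $O(\sqrt{w+l})$. Therefore

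$$\mathbb E\max_e|\langle v_e,g'\rangle|\le\kappa\sqrt{t\theta}\,\Big(1+C\sum_{l\ge0}2^{-l/2}\sqrt{w+l}\Big)\le C\kappa\sqrt{wt\theta}.$$

The term $1$ accounts for the remaining coordinate, since $\mathbb E\max_{j\in G}\sqrt{p_j}\,|g'_j|\le\sqrt\theta$.

Take $\xi_G=\mathbb EX_G$. If $C_1$ is large enough, the Maurey–Pisier and Markov inequalities give $\|X_G-\xi_G\|_\infty\le m$ on a set $\Omega_G$ of Gaussian measure at least $1/2$. The Gaussian Poincaré inequality then gives $\mathbb E\,\mathrm{dist}(g,\Omega_G)^2\le2$.

*Step 3: choosing the box.* A part of weight above $\theta$ is a single type $j$. For such a part, let $\xi_G$ be the value of $X_G$ at $g_j=0$, and let $\Omega_G=\{g_j=0\}$.

By (11), confining any one block to within $m$ of $\xi_G$ costs at most $\alpha t$ in expectation. These costs add over the parts. Thus $\xi=(\xi_G)_G$ lies in $Q\subseteq P$, and its box has expected compensation at most $2\alpha twk$ at $z(g)$. Markov's inequality and Lemma 6 complete the proof. ∎

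## 5 Regret Guarantees for Online Packing

For packing, $\Gamma=2/p_{\min}$ and $N=2n$. Theorem 2 gives the following improvement of (1).

**Corollary 1.** *Let $\lambda=\log(1+\min\{d,n\})$. For Online Packing, the Box Selector satisfies*

$$\mathbb E[\mathrm{Reg}]\le\frac{C\,r_{\max}\,\kappa}{p_{\min}}\,\min\{\lambda,\ w\sqrt\lambda\}.$$

One might hope for the dimension-free bound $O(r_{\max}\kappa/p_{\min})$. The next theorem rules it out, and shows that Corollary 1 has the optimal order for each fixed $w\ge2$.

**Theorem 3.** *Let $\kappa_0\ge1$ and $d\ge128$ be integers, and let $0<p_0\le1/(2d)$. There is an Online Packing instance with at most $d$ resources, at most $2d$ types, $w\le2$, $\kappa\le\kappa_0$, $p_{\min}=p_0$ and $r_{\max}=1$ with the following property. For every sufficiently large $T$, there are integer budgets for which every policy has*

$$\mathbb E[\mathrm{Reg}]\ge c\,\kappa_0\sqrt{\log d}\,/\,p_0.$$

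After rounding $d$ down, we may assume $d=2^{L+6}$ with $L\ge1$ an integer. The proof rests on the fact that slow transfers along a line cannot cancel the noise at every scale.

**Lemma 9.** *Suppose that each period independently produces an arrival at one of the sites $1,\dots,d$, or at none. Suppose all sites have the same probability, which is at least $1/(2d)$. Let $Z_i$ be the total count at site $i$.*

*Let $f_0=0$ and $f_i=\sum_t\phi_i^t$. Assume that $\phi_i^t$ is chosen without knowledge of later periods, and that $\mathbb E|\phi_i^t|\le\eta$ for some $0<\eta\le1/(2d)$. Let $\sigma_i\equiv1$ or $\sigma_i=(-1)^i$. Then, for $T\ge\eta^{-2}$ and any constants $a_i$,*

$$\mathbb E\sum_{i=1}^d\big|\sigma_iZ_i-a_i+f_i-f_{i-1}\big|\ge\frac{\sqrt L}{4096\,\eta}.$$

*Proof.* Let $R$ be the largest power of two not exceeding $1/(128\eta)$, so that $R\ge2^L$. Put $k_l=2^{l-1}$. Divide the end of the horizon into consecutive stages $l=1,\dots,L$. Stage $l$ has $R^2/k_l$ periods, and stage $L$ ends with the last period. Let $W_i^l$ count the arrivals at site $i$ in stage $l$.

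At level $l$, split the sites into $k_l$ equal intervals. For each such interval $I$, let $h_I$ equal $1$ on its left half and $-1$ on its right half, and put

$$\Sigma_I=\sum_{i\in I}h_I(i)\,\sigma_i\,W_i^l.$$

This is a sum of independent symmetric variables with values in $\{0,\pm1\}$. Its variance $v$ is at least $R^2/(2k_l^2)\ge1$, and its fourth moment is at most $4v^2$. Hölder's inequality gives $\mathbb E|\Sigma_I|\ge\sqrt v/2\ge R/(3k_l)$.

For $i\in I$, let $\rho_l(i)=h_I(i)\,\mathrm{sign}(\Sigma_I)$, with ties broken by independent fair coins. For fixed $i$, the variables $\rho_1(i),\dots,\rho_L(i)$ are independent uniform signs. With $\delta=L^{-1/2}$, define the test function

$$u_i=\sin\Big(\delta\sum_{l=1}^L\rho_l(i)\Big),\qquad u_{d+1}=0.$$

*The noise.* Each $u_i$ has mean zero and is independent of the periods before stage 1. Its conditional mean given the arrivals and coins of stage $l$ alone is $\rho_l(i)\sin\delta\,\cos^{L-1}\delta$. Since $\sin\delta\ge5\delta/6$ and $\cos^{L-1}\delta\ge1/2$,

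$$\mathbb E\sum_iu_i(\sigma_iZ_i-a_i)=\sin\delta\,\cos^{L-1}\delta\,\sum_I\mathbb E|\Sigma_I|\ge\frac{\delta LR}8.\tag{12}$$

*The transfers.* We have $\sum_iu_i(f_i-f_{i-1})=\sum_if_i(u_i-u_{i+1})$. Transfers made before stage 1 contribute zero in expectation. For a transfer made in stage $l$, we may replace $u_i$ by its conditional mean at the end of that stage,

$$u_i^l=\cos^{L-l}\delta\cdot\sin\Big(\delta\sum_{l'\le l}\rho_{l'}(i)\Big).$$

Now $|u_i^l-u_{i+1}^l|$ is at most $2\delta$ times the number of levels $l'\le l$ at which $i$ is the right endpoint of a half-interval. These bounds are deterministic, and they sum over $i$ to at most $8\delta k_l$. The expected contribution of stage $l$ is thus at most $8\delta R^2\eta\le\delta R/16$ in absolute value.

Since $|u_i|\le1$, combining this with (12) gives the lower bound $\delta LR/16$. Finally, $R\ge1/(256\eta)$. ∎

*Proof of Theorem 3.* There are two types for each $i\in[d]$.

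- *Local type $i$* has probability $q=1/d-p_0$, uses $\kappa_0$ units of resource $i$, and pays $1$.
- *Link type $i$* has probability $p_0$ and pays $1/(2\kappa_0)$ per unit used. It uses one unit each of resources $i$ and $i+1$, except that link $d$ uses only resource $d$.

Arranging the types in their order along the line shows that $w\le2$. Appendix A.6 shows that $\kappa\le\kappa_0$.

Let $Z_i$ count the local arrivals of type $i$. Let $x_i$ count the accepted links of type $i$, with $x_0=0$. The room left for local type $i$ is $\varrho_i=(B_i-x_{i-1}-x_i)/\kappa_0$. The total reward is therefore at most

$$\sum_i\Big[\min\{Z_i,\varrho_i\}+\frac{B_i/\kappa_0-\varrho_i}2\Big]=\frac12\sum_i\Big(Z_i+\frac{B_i}{\kappa_0}\Big)-\frac12\sum_i|Z_i-\varrho_i|.$$

Take $B_1=\lfloor T(\kappa_0q+p_0/2)\rfloor$, and $B_i=\lfloor T(\kappa_0q+p_0)\rfloor$ for $i\ge2$. The equations $\varrho_i=Z_i$ have a unique solution $x$, which is integral. With probability $1-e^{-\Omega(T)}$, every $x_i/T$ is close to $p_0/2$ and this solution is feasible offline. Hence every policy has

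$$\mathbb E[\mathrm{Reg}]\ge\tfrac12\,\mathbb E\sum_i|Z_i-\varrho_i|-o(1),$$

where the $o(1)$ term does not depend on the policy.

With $\sigma_i=(-1)^i$ and $f_i=\sigma_ix_i/\kappa_0$, we have

$$\sigma_i(Z_i-\varrho_i)=\sigma_iZ_i-\sigma_iB_i/\kappa_0+f_i-f_{i-1}.$$

Lemma 9 with $\eta=p_0/\kappa_0$ completes the proof. ∎

**Remark 1.** The offline solution used in this proof is integral. Theorem 3 therefore also holds against the integer hindsight optimum.

## 6 Regret Guarantees for Online Matching

For matching, $\kappa=1$ (Appendix A.6). Under multinomial arrivals, the argument of [18] gives regret of order $r_{\max}\sum_j|S_j|^2/p_j$. Up to a logarithm, Theorem 2 replaces this sum by a maximum and removes the square.

**Corollary 2.** *For Online Matching, the Box Selector satisfies*

$$\mathbb E[\mathrm{Reg}]\le C\,r_{\max}\,\min\{\ell,w\sqrt\ell\}\,\max_j\frac{|S_j|}{p_j}.$$

Neither the factor $\sqrt\ell$ nor the factor $|S_j|$ can be removed.

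**Theorem 4.** *Let $d\ge128$ be a power of two and let $0<p_0\le1/(2d)$. There are unit-reward matching instances with $d$ resources and $p_{\min}=p_0$ such that, for all large $T$ and suitable budgets, every policy has expected regret at least:*

1. *$c\sqrt{\log d}/p_0$, on an instance with $w\le2$ and $|S_j|\le3$ for all $j$;*
2. *$cd/p_0$, on an instance with $\max_j|S_j|=d+1$.*

*Proof.* In both instances, take integer budgets that sum to $T$. Choose them within $1$ of the expected loads obtained by splitting each type evenly among its compatible resources. In each instance below, the flexible arrivals can absorb small relative deviations in demand. So all arrivals can be matched offline with probability $1-e^{-\Omega(T)}$.

For accounting purposes, assign each rejected arrival to its first compatible resource. Let $\lambda_i$ be the resulting load of resource $i$. The policy earns at most $\sum_i\min\{\lambda_i,B_i\}$, so

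$$\mathbb E[\mathrm{Reg}]\ge\tfrac12\,\mathbb E\sum_i|\lambda_i-B_i|-o(1).$$

*Part 1.* Local type $i$ has probability $1/d-p_0$ and accepts only resource $i$. Link type $i$ has probability $p_0$ and accepts $i$ or $i+1$, except that link $d$ accepts only $d$. Let $Z_i$ count both types at $i$, and let $-f_i$ count the links sent from $i$ to $i+1$. Then $\lambda_i=Z_i+f_i-f_{i-1}$, and Lemma 9 applies with $\eta=p_0$.

*Part 2.* Local type $i$ has probability $(1-p_0)/d$ and accepts only resource $i$. One flexible type has probability $p_0$ and accepts every resource. Let $u=\lfloor1/(8p_0)\rfloor$, and condition on the history before the last $du^2$ periods.

Pair up the resources. In each pair, the difference between the remaining local demands is symmetric and has variance at least $u^2$. As in Lemma 9, its mean absolute value is at least $u/2$. By symmetry, adding a constant cannot reduce this value. Each remaining flexible arrival reduces $\sum_i|\lambda_i-B_i|$ by at most $1$. Hence

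$$\mathbb E\sum_i|\lambda_i-B_i|\ge\frac{du}4-p_0du^2\ge\frac d{128\,p_0}.\qquad∎$$

## 7 Conclusions

The worst-case regret of Online Packing is linear in $\kappa/p_{\min}$, and the dimension contributes a further factor between $\sqrt{\log d}$ and $\log d$. For bounded width, the factor is of order exactly $\sqrt{\log d}$.

We have not closed the gap for arbitrary networks. We conjecture that $\sqrt{\log d}$ is correct there too, and removing the logarithm from part 1 of Proposition 1 would prove it.

Our results assume known multinomial arrivals, whereas [18] also obtains horizon-independent bounds for more general processes. The Box Selector solves $O(\log T)$ stochastic concave programs, and we make no claim about its running time.

## Appendix A: Additional Details and Proofs

### A.1 Proof of Lemma 2

Let $x$ be optimal for $V(tp,b)$. By concavity, $r'x\ge\mathbb EV(Z(t),b)$.

Suppose $\nu=N$. Give option $e$ the quota $\lfloor x_e\rfloor$, and serve each type while one of its options has quota left. The expected loss relative to $r'x$ is at most

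$$N+\sum_j\mathbb E(tp_j-Z_j(t))_+\le N+\sqrt{nt}\le2N\sqrt t.$$

Suppose $\nu=d$. For each resource $i$ in turn, move mass $\sqrt t$ from non-rejection options to the rejection options of their types, starting with the largest $A_{ie}$. If the mass runs out, the original value was at most $d\sqrt t$ and there is nothing to prove. Otherwise let $a_i$ be the smallest coefficient moved at step $i$. The new $x$ has lost at most $d\sqrt t$ in value. It satisfies $(Ax)_i\le b_i-a_i\sqrt t$, and $A_{ie}\le a_i$ on its support.

An arrival of type $j$ now draws option $e$ with probability $x_e/(tp_j)$. We follow the draws until one does not fit. Each draw consumes an amount of resource $i$ in $[0,a_i]$, with mean $c_i=(Ax)_i/t$. Resources with $c_i=0$ never bind. For the others, Chebyshev's inequality bounds the expected number of periods in which the cumulative draws exceed $b_i$ by

$$\sum_{u\ge0}\frac{ta_ic_i}{(a_i\sqrt t+uc_i)^2}\le1+\sqrt t.$$

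The total loss is at most $3d\sqrt t$. ∎

### A.2 Proof of Lemma 4

*Entries.* Let $y$ be the response of a basis to $j$. If the basis omits the load form of some type, it must contain the coordinate form of that type's rejection option, since no other form involves this coordinate. Exchanging these two forms gives another basis. The response changes only in that coordinate, where it was zero. So we may assume that the basis contains all load forms.

Let $x^0_e=0$ if coordinate form $e$ is in the basis, and $x_e^0=1$ otherwise. Let $b_i=(Ax^0)_i$ if resource form $i$ is in the basis, and $b_i=(Ax^0)_i+1$ otherwise. As objective, take the sum of the resource forms in the basis minus the sum of the coordinate forms in the basis.

Then $x^0$ is the unique optimum at demand $Hx^0$. If the demand of type $j$ increases by a small $u>0$, the unique optimum is $x^0+uy$. Definition 1 gives $\|y\|_\infty\le\kappa$.

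*Support.* Suppose $y$ has $k$ nonzero entries. The forms of the basis, restricted to these coordinates, have rank $k$. Its coordinate forms restrict to zero. Each of its load forms other than $j$ vanishes on $y$, so it involves either none of these coordinates or at least two. Distinct load forms involve disjoint coordinates. Hence $k\le d+1+(k-1)/2$, that is, $k\le2d+1$. Also $k\le N$, so $k\le s$.

*Minors.* Let $M_{E,G}$ be nonsingular. Choose $e\in E$ and $j\in G$ with $M_{E-e,G-j}$ nonsingular. Replacing the load forms of $G-j$ by the coordinate forms of $E-e$ gives a basis. Its response to $j$ is $M\zeta$, where $\zeta$ is supported on $G$, $\zeta_j=1$, and $M\zeta$ vanishes on $E-e$. By Cramer's rule,

$$|\det M_{E,G}|=|(M\zeta)_e|\,|\det M_{E-e,G-j}|\le\kappa\,|\det M_{E-e,G-j}|.$$

Induction on $|E|$ completes the proof. ∎

### A.3 Proof of Lemma 6

Bobkov [5, Theorem 1.1] proves the following. If independent centered variables $\chi_i$ have total variance $1$, then the $4$-Wasserstein distance from their sum to a standard normal is at most $C(\sum_i\mathbb E\chi_i^6)^{1/4}$.

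For $\lambda\ge1$, split a Poisson$(\lambda)$ variable into $\lceil\lambda\rceil$ i.i.d. summands. The theorem shows that it can be coupled with a normal of mean and variance $\lambda$ at $L^4$-distance at most $C$. For $\lambda<1$, the independent coupling suffices.

Replace the $t$ arrivals by the first $\tau$ arrivals of an infinite i.i.d. sequence, where $\tau$ is an independent Poisson$(t)$ variable. The type counts become independent Poisson variables. Given $\tau$, count $j$ changes in absolute value by a $\mathrm{Bin}(|\tau-t|,p_j)$ variable.

Combining the two couplings gives $\|z_j+Z_j(t)-z(g)_j\|_{L^4}^2\le C(1+tp_j^2)$. Therefore

$$\big\|\,\|z+Z(t)-z(g)\|_*\big\|_{L^4}^2\le C\Big(t+\sum_j1/p_j\Big)\le C(t+\Gamma^2).$$

By Lemma 1 and Gaussian concentration [6], both $\sqrt{\Delta(z(g))}$ and $\sqrt{\Delta(z+Z(t))}$ are within $C\sqrt{\alpha(t+\Gamma^2)}$ in $L^4$ of the constant $\mathbb E\sqrt{\Delta(z(g))}$. The hypothesis bounds this constant by $\sqrt a+C\sqrt{\alpha(t+\Gamma^2)}$, and the lemma follows. ∎

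### A.4 Proof of Lemma 7

Let $\chi(u)=\mathrm{sign}(u)\sqrt{\psi(u)}$. Then

$$1\le\chi'(u)^2\le(1+u^2)e^{u^2}\le\psi''(u)/2.$$

Put $f=\chi(Y)$, $a=\mathbb Ef^2\le1$ and $\mathcal E=\mathbb E\|\nabla f\|_2^2$. We may assume $a>0$. The Gaussian Poincaré and logarithmic Sobolev inequalities [6] give

$$\mathrm{Var}f\le\mathcal E,\qquad\mathbb E[f^2\log(f^2/a)]\le2\mathcal E.$$

Since $\chi^{-1}$ is $1$-Lipschitz and $\mathbb EY=0$, we have $|\chi^{-1}(\mathbb Ef)|\le\sqrt{\mathcal E}$. For $|v|\le1$ we have $\chi^{-1}(v)^2=\log(1+v^2)\ge v^2/2$. Hence $(\mathbb Ef)^2\le2\mathcal E$ and $a\le3\mathcal E$. Finally,

$$Y\psi'(Y)=2(1+f^2)\log(1+f^2)\le2\big(f^2+f^2\log(f^2/a)+a\big).$$

The expectation of the right side is at most $16\mathcal E\le8\,\mathbb E[\psi''(Y)\|\nabla Y\|_2^2]$. ∎

### A.5 Proof of Lemma 8

If $\omega\le\theta$, use a single part. Otherwise, in the tree of Definition 2, call a node *heavy* if the types below it weigh more than $\theta/2$.

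There are at most $2\omega/\theta$ heavy nodes without a heavy child. The types below each such node form one part. This part is a single type or has weight at most $\theta$.

The heavy nodes with exactly one heavy child form $O(\omega/\theta)$ vertical paths. All remaining types lie in subtrees of weight at most $\theta/2$ that hang from these paths. Along each path, group consecutive subtrees greedily into parts of weight in $(\theta/2,\theta]$, with at most one lighter part left over.

Each of these parts consists of the types below one node and not below another. It therefore shares at most $2w$ resources. ∎

### A.6 Lipschitz Constants in Sections 5 and 6

We use the decomposition argument of [8]. Consider the homogeneous system

$$Ay+\sigma=0,\qquad Hy-\zeta=0.$$

Suppose that, in every nonzero solution of minimal support, the nonzero entries have absolute values within a factor $\kappa_0$ of one another. We claim that $\kappa\le\kappa_0$.

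Let $x$ and $\hat x$ be optimal at demands $z$ and $\hat z$. Write their difference, including slacks and demands, as a sum of minimal-support solutions whose signs agree with it. A summand with $\zeta=0$ can be added to $x$ or subtracted from $\hat x$ without losing feasibility. Its objective value is therefore zero, and we may remove all such summands from $\hat x$. Each remaining summand has $\|y\|_\infty\le\kappa_0\|\zeta\|_1$. Since the signs agree, summing gives $\|x-\hat x\|_\infty\le\kappa_0\|z-\hat z\|_1$.

For a totally unimodular system, the hypothesis holds with $\kappa_0=1$. This covers Online Matching, whose matrix is a bipartite incidence matrix with signed unit columns appended.

For the instance of Theorem 3, multiply the option and demand variables of the local types by $\kappa_0$. The system then becomes an interval matrix with unit rows and signed unit columns appended, which is totally unimodular. Undoing the scaling gives $\kappa\le\kappa_0$. ∎
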